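\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pE}{\widetilde{\mathbb{E}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\dtv}{\mathsf{d_{TV}}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Optimal reductions from a Gaussian source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lou, Bresler and Pananjady showed that one observation from $\N(\theta,1)$ can be converted, up to total variation error $\epsilon$, into an observation from $Q_{\theta/\tau}$ for certain smooth families $(Q_t)$, with $\tau$ polylogarithmic in $1/\epsilon$. We determine how large $\tau$ must be.
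\begin{enumerate}
\item For an arbitrary family $(Q_t)_{t\in\R}$, we prove two-sided bounds with universal constants between the optimal $\tau^2$ and a higher-order version $\I_n$ of the Fisher information. In particular, $\tau^2=O(\log^\gamma(1/\epsilon))$ is achievable if and only if $\I_n=O(n^\gamma)$. The upper bound is attained by a simple rejection sampler.
\item We find exact asymptotics for the standard targets. For Student, hyperbolic secant and logistic noise, $\tau^2\sim\log(1/\epsilon)/(2a^2)$, where $a$ is the half-width of the strip of analyticity. For the phase retrieval link, $\tau^2\sim\sqrt{8\log(1/\epsilon)}$. The earlier bounds were of order $\log^4(1/\epsilon)$ and $\log^{24}(1/\epsilon)$. For Laplace noise, which was left open, $\tau^2\sim\pi^2/(9\sqrt3\,\epsilon\log(1/\epsilon))$.
\end{enumerate}
\end{abstract}

\section{Introduction and background}

We are handed one draw from $\N(\theta,1)$ and are not told $\theta$. Lou, Bresler and Pananjady~\cite{LBP} studied two conversions of this draw:
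\begin{enumerate}
\item[(P1)] into $\theta+\tau\xi$, where $\xi$ has a prescribed density $q=e^{-\psi}$;
\item[(P2)] into a draw from $\N(f(\theta/\tau),1)$, for a prescribed link $f$.
\end{enumerate}
The inflation $\tau$ is the loss in signal-to-noise ratio. Write $L=\log(1/\epsilon)$, where $\epsilon$ is the permitted error in total variation. The two main theorems of~\cite{LBP} achieve $\tau=\mathsf{poly}(L)$ under growth conditions on all derivatives of $\psi$ or $f$. They come with no lower bounds for general reductions. The authors ask whether the growth conditions are needed, and whether Laplace noise can be reached. In this paper we identify exactly the targets for which any given power of $L$ suffices, and we compute the optimal inflation in the principal examples.

\subsection{Motivating examples}

\paragraph{Motivation 1.} Applying (P1) to each entry of a spiked tensor transfers computational lower bounds from Gaussian noise to other noise. The transfer preserves polynomial thresholds when $\tau=\epsilon^{-o(1)}$. Which densities allow this?

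\paragraph{Motivation 2.} With $f(t)=t^2$, conversion (P2) maps mixtures of linear regressions to phase retrieval, and signed submatrices to planted submatrices. How much signal must be lost?

\paragraph{Motivation 3.} With Laplace noise, (P1) turns the output of the Gaussian privacy mechanism into that of the Laplace mechanism. Is there a conversion with polylogarithmic loss?

\subsection{Setup and contributions}

Let $(Q_t)_{t\in\R}$ be any family of probability measures on a standard Borel space. With $t=\theta/\tau$ and $h=1/\tau$, the task is to convert $X\sim\N(t,h^2)$ into a draw from $Q_t$. In (P1), after rescaling the output, $Q_t$ has density $q(\cdot-t)$. In (P2), $Q_t=\N(f(t),1)$. Define
\[
\delta(h,r)=\inf_{\mathsf K}\sup_{|t|\le r}\dtv(\mathsf K(X),Q_t),\qquad
\tau_*(\epsilon,B)=\inf\{\tau>0:\delta(1/\tau,B/\tau)\le\epsilon\},
\]
where $\mathsf K$ ranges over all Markov kernels. Thus $\tau_*(\epsilon,B)$ is the optimal inflation when $|\theta|\le B$. We omit $r$ and $B$ when they are infinite. The function $\delta$ is nondecreasing in $h$, because a kernel may add noise. A source variance $\sigma^2$ simply multiplies $\tau_*^2(\epsilon)$ by $\sigma^2$.

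Our first contribution is a characterization of $\tau_*(\epsilon)$ that makes no assumption on the target (Theorem~\ref{thm:main}). Our second is a set of exact asymptotics (Theorems~\ref{thm:analytic}--\ref{thm:square}). The table compares them with~\cite{LBP}. In its first row, $A$ is a growth exponent and $\lambda$ is a tuning parameter that controls an additional error term in~\cite{LBP}. In its last two rows, $B$ is fixed and finite.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
\hline
Target & Order of $\tau^2$ in~\cite{LBP} & Optimal $\tau^2$\\
\hline
Noise obeying~\cite[Assumption 2]{LBP} & $\lambda^2L^{4(1+A)}$ & $\asymp L^{1\vee A}$ (worst case)\\
Student, hyperbolic secant, logistic & $L^4$ & $\sim L/(2a^2)$\\
Generalized normal, even shape $\beta$ & $L^{24}$ & $\asymp L^{1-2/\beta}$\\
Laplace & open & $\sim\pi^2/(9\sqrt3\,\epsilon L)$\\
Link $t^2$ & $L^{24}$ & $\sim\sqrt{8L}$\\
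Links $\operatorname{sech}t$, $(1+t^2)^{-1}$, $(1+e^{-t})^{-1}$ & $L^2$ & $\sim4L/(\kappa a^2\log L)$, $\kappa\approx3.591$\\
\hline
\end{tabular}
\end{center}

\subsection{Related work}

\paragraph{Reductions between models.} The closest work is~\cite{LBP}, whose bounds are the best that we know of for these problems. It builds on~\cite{LBP0}, which treats Laplace, Erlang and uniform sources. From these papers we take the strategy of rejection sampling from a signed kernel, as well as the truncated series~\eqref{eq:W}. The series itself is Eddington's inversion formula. Torgersen~\cite{Tor} showed that deficiencies between location models are distances to sets of convolutions.

\paragraph{Gaussian mixtures and moment problems.} By Torgersen's result, (P1) amounts to approximating $q$ by Gaussian mixtures of variance $h^2$. Upper bounds for that problem under smoothness and tail conditions appear in Bayesian density estimation~\cite{KRV,Scr}, and Scricciolo~\cite{Scr} uses a sinc kernel for analytic densities, as we do. Exact Gaussian mixtures were characterized by Widder~\cite{Wid}. Lindsay~\cite{Lin} estimated a Gaussian component by varying its variance until a Hankel matrix becomes singular. Our $\I_n$ applies this idea pointwise to the posterior moments given by Tweedie's formula~\cite{Efr}, which we handle as pseudo-expectations in the sense of the sum-of-squares method. Our converse begins with Bernstein's dyadic argument for inverse theorems of approximation. For Laplace noise we adapt the interpolation method used in $L^1$ approximation by band-limited functions~\cite{CV,LS}.

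\subsection{Notation and organization}

The variables $Z,Z'$ are independent standard normals, $\phi_h$ is the density of $\N(0,h^2)$, and $\phi=\phi_1$. We write $\|\cdot\|$ for the total mass norm of a signed measure, so that $\dtv$ is half the norm of the difference, and $\hat g(\omega)=\int g(x)e^{-i\omega x}dx$. The Hermite polynomial $\mathrm{He}_k(x)=\E(x+iZ)^k$ has real zeros, placed symmetrically in $[-2\sqrt k,2\sqrt k]$. This fact and Cram\'er's inequality give
\begin{equation}\label{eq:He}
|\mathrm{He}_k(x)|\le(x^2+4k)^{k/2},\qquad|\mathrm{He}_k(x)|\le1.1\sqrt{k!}\,e^{x^2/4}.
\end{equation}
Positive constants $c,C$ may change from line to line. Section~\ref{sec:results} states the results, Section~\ref{sec:apps} gives applications, and Section~\ref{sec:disc} lists what remains open. Sections~\ref{sec:pf1}--\ref{sec:pf3} contain the proofs.

\section{Optimal reductions from the Gaussian source}\label{sec:results}

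\subsection{General target models}\label{sec:general}

Call the family \emph{$n$-regular} if $t\mapsto Q_t$ is $2n$ times continuously differentiable in norm and $Q_t^{(k)}\ll Q_t$ for $k\le2n$. In that case let $s_k(t,y)$ be a jointly measurable version of $dQ_t^{(k)}/dQ_t$. For smooth densities, $s_k=\partial_t^kq_t(y)/q_t(y)$.

\begin{definition}\label{def:I}
For $v\ge0$ and a polynomial $P$ of degree at most $2n$, put
\[
\pE_v[P]=\sum_{k=0}^{2n}\frac{s_k(t,y)}{k!}\,\E P^{(k)}(\sqrt vZ).
\]
The \emph{observed information of order $n$} is
\[
J_n(t,y)=\min\{v\ge0:\pE_v[p^2]\ge0\text{ for all real polynomials $p$ of degree at most }n\}.
\]
Set $\I_n(t)=\|J_n(t,\cdot)\|_{L^n(Q_t)}$ and $\I_n=\sup_t\I_n(t)$. If the family is not $n$-regular, set $\I_n=\infty$.
\end{definition}

The condition on $v$ says that one explicit $(n+1)\times(n+1)$ Hankel matrix is positive semidefinite. It is a closed condition, and it holds for large $v$ because $\pE_v[p(\cdot/\sqrt v)^2]\to\E p(Z)^2$. So the minimum exists. Both $J_n$ and $\I_n$ are nondecreasing in $n$, and
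\begin{equation}\label{eq:J1}
J_1=(s_1^2-s_2)_+=(-\partial_t^2\log q_t(y))_+.
\end{equation}
To see where the definition comes from, suppose that $Y\sim Q_t$ is produced exactly from $X\sim\N(t,1/v)$. Then $\pE_v[P]=\E[P(v(X-t))\mid Y=y]$, and so $J_n\le v$.

\paragraph{The reduction.} Given integers $n,T\ge1$, let
\begin{equation}\label{eq:W}
W(x,y)=\sum_{k=0}^{n-1}\frac{(-h^2/2)^k}{k!}\,s_{2k}(x,y),\qquad\overline W=\min\{2,W_+\}.
\end{equation}
On input $X$, the algorithm $\mathsf K_{n,T}$ draws $Y\sim Q_X$ and accepts it with probability $\overline W(X,Y)/2$. It outputs the first accepted draw, or the last draw if $T$ in a row are rejected. If $\ell_j=\partial_t^j\log q_t(y)$, then $s_{k+1}=\sum_j\binom kj\ell_{j+1}s_{k-j}$. Hence a round costs one sample, one evaluation of $\ell_1,\dots,\ell_{2n}$, and $O(n^2)$ arithmetic operations. We will take $n$ and $T$ of order $L$, for a total of $O(L^3)$ arithmetic operations.

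\begin{theorem}\label{thm:main}
There are universal constants $c,C$ such that the following hold for every family $(Q_t)_{t\in\R}$ and every $n\ge1$.
\begin{enumerate}
\item[(a)] If the family is $n$-regular, then for all $t$, $h$, $T$ and $X\sim\N(t,h^2)$,
\[
\dtv(\mathsf K_{n,T}(X),Q_t)\le(Ch^2)^n\,\E[\I_n(X)^n]+(3/4)^T.
\]
\item[(b)] If $\delta(h)\le(Dh^2)^{2n}$ for some $D>0$ and all $h>0$, then the family is $n$-regular and $\I_n\le CD$.
\end{enumerate}
Consequently,
\begin{equation}\label{eq:two}
c\sup_{0<\epsilon<1}\epsilon^{1/n}\tau_*^2(\epsilon)\;\le\;\I_n\;\le\;C\sup_{0<\epsilon<1}\epsilon^{1/(2n)}\tau_*^2(\epsilon).
\end{equation}
\end{theorem}

Part (b) applies to all Markov kernels, efficient or not, and it has smoothness of the target as a conclusion. The theorem therefore replaces the sufficient conditions of~\cite{LBP} by necessary and sufficient ones.

\begin{corollary}\label{cor:iff}
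For every family, the following hold as $\epsilon\to0$.
\begin{enumerate}
\item[(a)] $\tau_*(\epsilon)=O(\epsilon^{-\eta})$ for every $\eta>0$ if and only if $\I_n<\infty$ for every $n$.
\item[(b)] For each $\gamma\ge0$, $\tau_*^2(\epsilon)=O(L^\gamma)$ if and only if $\I_n=O(n^\gamma)$.
\item[(c)] If every $\I_n$ is finite and $\I_{2n}=O(\I_n)$, then $\tau_*^2(\epsilon)\asymp\I_{\lceil L\rceil}$.
\end{enumerate}
In each case the upper bound is achieved by $\mathsf K_{n,T}$.
\end{corollary}

In examples, \eqref{eq:J1} bounds $J_n$ from below and the next lemma bounds it from above. The score $\ell_1$ does not appear in the lemma, which is what makes it sharp for light tails.

\begin{lemma}\label{lem:curv}
Wherever $t\mapsto q_t(y)$ is positive and $2n$ times differentiable, and for every $\rho>0$,
\[
J_n(t,y)\le\frac{64}{\rho^2}\Big(n+\sum_{j=2}^{2n}\frac{|\ell_j|\rho^j}{j!}\Big).
\]
\end{lemma}

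\subsection{Location targets and nonlinear means}\label{sec:classes}

For $R>0$ and a smooth function $g$, write $N_m^g(x)=\sum_{j=1}^m|g^{(j)}(x)|/(R^jj!)$. Let $A\ge0$ be an integer and let $\epsilon\le1/2$. The hypotheses in part (a) of the next two corollaries are Assumptions 2(b) and 3 of~\cite{LBP}.

\begin{corollary}[Location targets]\label{cor:loc}
Let $Q_t$ have density $q(\cdot-t)$, where $q=e^{-\psi}$.
\begin{enumerate}
\item[(a)] Suppose that $\int(N_m^\psi)^kq\le(Am)!$ for all $1\le k\le m$. Then $\mathsf K_{n,T}$ has error at most $\epsilon$ for all $\theta\in\R$ once $\tau^2\ge C_AR^2L^{1\vee A}$. For every $A$, some density satisfying the hypothesis has $\tau_*^2(\epsilon)\asymp L^{1\vee A}$.
\item[(b)] If $q(x)\propto e^{-x^\beta}$ with $\beta\ge2$ even, then $\tau_*^2(\epsilon)\asymp L^{1-2/\beta}$.
\item[(c)] If $q(x)\propto e^{-1/(1-x^2)}\mathbf 1\{|x|<1\}$, then $\tau_*^2(\epsilon)\asymp L^3$.
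\end{enumerate}
\end{corollary}

Part (a) needs neither the extra error term nor the envelope condition of~\cite[Theorem 1]{LBP}. Part (c) shows that even compactly supported noise can be reached.

\begin{corollary}[Nonlinear means]\label{cor:link}
Let $Q_t=\N(f(t),1)$. Then $\mathsf K_{n,T}$ has error at most $\epsilon$ at $\theta$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\E N_m^f((\theta+\sqrt2Z)/\tau)^m\le(Am)!$ for all $m$, and $\tau^2\ge C_AR^2L^{1\vee2A}$;
\item[(b)] $f(t)=t^d$ with $d\ge2$, and $\tau^2\ge C_d(L+\theta^2)^{1-1/d}$.
\end{enumerate}
\end{corollary}

For the globally analytic links of~\cite{LBP}, where $N_m^f\le1$, part (a) gives $\tau^2=O(R^2L)$ with no restriction on $\theta$.

\subsection{Exact asymptotics}\label{sec:exact}

\begin{assumption}\label{ass}
For some $a>0$, the target is of one of the following two types.
\begin{enumerate}
\item[(L)] It is a location family whose density $q>0$ extends analytically to $|\Im z|<a$. For each $b<a$ we have $|q(x+w)|\le C_be^{C_b|w|}q(x)$ for real $x$ and $|\Im w|\le b$. Moreover, $\hat q$ has no real zeros and $|\hat q(\omega)|=e^{-(a+o(1))|\omega|}$ as $|\omega|\to\infty$.
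\item[(G)] It is $\N(f(t),1)$, where $f$ is meromorphic on $|\Im z|\le2a$. The only poles of $f$ in this strip are simple poles at $\pm ia$, and $f$ is bounded in the strip away from them.
\end{enumerate}
\end{assumption}

Type (L) includes Student's $t_\nu$ density, the density $\frac12\operatorname{sech}(\pi x/2)$ and the logistic density, with $a=\sqrt\nu$, $1$ and $\pi$. Indeed, the first has a positive transform asymptotic to $c|\omega|^{(\nu-1)/2}e^{-\sqrt\nu|\omega|}$, and the other two have transforms $\operatorname{sech}\omega$ and $\pi\omega/\sinh\pi\omega$. Type (G) includes $(1+t^2)^{-1}$, $\operatorname{sech}t$ and $(1+e^{-t})^{-1}$, with $a=1$, $\pi/2$ and $\pi$. Let $\kappa=3.591\ldots$ solve $\kappa\log\kappa=\kappa+1$.

\begin{theorem}\label{thm:analytic}
Suppose Assumption~\ref{ass} holds.
\begin{enumerate}
\item[(a)] As $h\to0$, $\log(1/\delta(h))\sim2a^2/h^2$. Hence $\tau_*^2(\epsilon)\sim L/(2a^2)$.
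\item[(b)] Let $h\to0$ and $r\to0$, with $\log(1/r)=o(h^{-2/5})$ for type (G). Then
\[
\log\frac1{\delta(h,r)}\sim\frac{\kappa a^2}{2h^2}\log\frac1r.
\]
Hence $\tau_*^2(\epsilon,B)\sim4L/(\kappa a^2\log L)$ for each fixed $B\in(0,\infty)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:laplace}
For the Laplace density $q(x)=\frac12e^{-|x|}$,
\[
\delta(h)\sim\frac{\pi^2}{18\sqrt3}\,\frac{h^2}{\log(1/h)}\quad(h\to0),\qquad\text{and hence}\qquad\tau_*^2(\epsilon)\sim\frac{\pi^2}{9\sqrt3\,\epsilon L}.
\]
\end{theorem}

\begin{theorem}\label{thm:square}
For $Q_t=\N(t^2,1)$ and each fixed $B\in(0,\infty)$, we have $\tau_*^4(\epsilon,B)\sim8L$. Moreover, $\tau_*^4(\epsilon,B)\asymp L+B^2$ uniformly over $B\ge1$ and $\epsilon\le c$.
\end{theorem}

\section{Applications to statistical-computational tradeoffs}\label{sec:apps}

The high-dimensional reductions in~\cite[Section 3]{LBP} apply a scalar reduction to each of $N$ independent entries and add up the errors. Substituting $\mathsf K_{n,T}$ with $\epsilon=N^{-2}$ gives total error $1/N$, with the following losses.

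For tensor PCA, Student, hyperbolic secant and logistic noise need only $\tau^2=O(\log N)$, in place of $O(\log^4N)$. Every noise density with all $\I_n$ finite needs only $\tau=N^{o(1)}$. The reduction is efficient provided the density can be sampled and its log-derivatives evaluated.

For the reductions to phase retrieval and to the planted submatrix model, suppose the means of the entries are bounded by $B$. The requirement $\tau^2\gtrsim\log^{24}N+B^2$ becomes $\tau^2\gtrsim\sqrt{\log N}+B$. By Theorem~\ref{thm:square}, no scalar reduction of this accuracy does better when $B\ge1$.

\section{Discussion}\label{sec:disc}

Inequality~\eqref{eq:two} holds for all targets, but it determines $\tau_*$ at each individual $\epsilon$ only under the doubling condition of Corollary~\ref{cor:iff}(c). Its upper bound on $\I_n$ uses the whole parameter line, and we have no analogue for general bounded parameter sets. We do not determine the constant in Theorem~\ref{thm:analytic} for fixed finite $r$. We also do not claim that the exponents in Corollary~\ref{cor:link} are optimal when $A\ge1$ or $d\ge3$. Finally, the kernels that attain the exact constants are explicit but differ from $\mathsf K_{n,T}$, and we have not analyzed their running time.

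\section{Proofs of results from Section~\ref{sec:general}}\label{sec:pf1}

\subsection{Proof of Theorem~\ref{thm:main}(a)}

We may assume $\E\I_n(X)^n<\infty$. At each $(x,y)$ take $v=J_n(x,y)$. A nonnegative polynomial in one variable $\xi$ is a sum of squares. Hence $\pE_v$ preserves inequalities between polynomials of degree at most $2n$. Put $H_k(\xi)=\E(\xi+i\sqrt vZ)^k$. Since $\E H_k^{(j)}(\sqrt vZ)=k!\,\mathbf 1\{j=k\}$, we have $\pE_v[H_k]=s_k$.

\paragraph{Step 1: Moment bounds.} We have $H_{2n}(\xi)=\prod_{i=1}^n(\xi^2-a_i)$ with $0\le a_i\le8nv$. Treating $\xi^2\ge16nv$ and $\xi^2<16nv$ separately gives $H_{2n}(\xi)\ge2^{-n}\xi^{2n}-2(16nv)^n$. Therefore $M=\pE_v[\xi^{2n}]\ge0$ satisfies $s_{2n}\ge2^{-n}M-2(16nJ_n)^n$. Since $\int s_{2n}\,dQ_x=0$, we get
\begin{equation}\label{eq:mom}
\int M\,dQ_x\le2(32n\I_n(x))^n,\qquad\|Q_x^{(2n)}\|=2\int(s_{2n})_-\,dQ_x\le4(16n\I_n(x))^n.
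\end{equation}
Also, $|H_k(\xi)|\le C_n(1+v^n+\xi^{2n})$ for $k\le2n$. So $\E\|Q_X^{(k)}\|<\infty$ for these $k$.

\paragraph{Step 2: Bias of the signed kernel.} For $0\le u\le h^2$, define the signed measure
\[
\Phi(u)=\sum_{k<n}\frac{(-u/2)^k}{k!}\,\E Q^{(2k)}_{t+\sqrt uZ}.
\]
Then $\Phi(0)=Q_t$ and $\Phi(h^2)=\E[W(X,\cdot)Q_X]$. By the integrability in Step 1, $\Phi$ is continuous, and on $(0,h^2)$ we may apply the heat equation and integrate by parts. The derivative telescopes:
\[
\Phi'(u)=\frac{(-u/2)^{n-1}}{2(n-1)!}\,\E Q^{(2n)}_{t+\sqrt uZ}.
\]
Using $\phi_{\sqrt u}\le(h/\sqrt u)\phi_h$ and~\eqref{eq:mom}, we obtain
\begin{equation}\label{eq:bias}
\|\Phi(h^2)-Q_t\|\le\frac{2h^{2n}}{2^nn!}\,\E\|Q_X^{(2n)}\|\le(Ch^2)^n\,\E\I_n(X)^n.
\end{equation}

\paragraph{Step 3: The weight is nearly in $[0,2]$.} We have $W=\pE_v[P]$, where
\[
P(\xi)=\E\sum_{k<n}\frac{z^k}{k!},\qquad z=-\frac{h^2}2(\xi+i\sqrt vZ)^2,\qquad|z|=\frac{h^2}2(\xi^2+vZ^2).
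\]
We claim that
\begin{equation}\label{eq:poly}
-U\le P\le2+U\text{ on }\R,\qquad\text{where }U(\xi)=(Ch^2)^n(v^n+\xi^{2n}/n^n).
\end{equation}
Suppose first that $h^2v\le1/2$. Then
\[
\E e^z=(1-h^2v)^{-1/2}\exp\Big(-\frac{h^2\xi^2}{2(1-h^2v)}\Big)\in[0,\sqrt2].
\]
Since $\Re z\le Z^2/4$, Taylor's theorem gives $|P-\E e^z|\le\E[|z|^ne^{Z^2/4}]/n!\le U$. If instead $h^2v>1/2$, then $1\le(2h^2v)^n$, and so $|P|\le e^n(1+\E|z|^n/n^n)\le U$. This proves~\eqref{eq:poly}. Applying $\pE_v$ gives $|W-\overline W|\le\pE_v[U]$, and~\eqref{eq:mom} then yields
\[
\gamma(x):=\int|W-\overline W|\,dQ_x\le(Ch^2\I_n(x))^n.
\]

\paragraph{Step 4: Sampling.} Let $p=\int\overline W\,dQ_x$. Since $\int W\,dQ_x=1$, we have $|p-1|\le\gamma(x)$. An accepted draw has law $\overline WQ_x/p$, which is within $2\gamma(x)$ of $WQ_x$ in norm. All rounds fail with probability $(1-p/2)^T\le(3/4)^T+2\gamma(x)$. So the law of $\mathsf K_{n,T}(x)$ is within $2(3/4)^T+6\gamma(x)$ of $WQ_x$. Averaging over $x=X$ and adding~\eqref{eq:bias} completes the proof.\qed

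\subsection{Proof of Theorem~\ref{thm:main}(b)}

By rescaling $t$, assume $D=1$. For each $h\in(0,1]$, choose a kernel whose output $Y$ on input $t+hZ$ has a law $G_t^h$ with $\sup_t\|G_t^h-Q_t\|\le4h^{4n}$. Differentiating the Gaussian density gives, for every event $\mathcal A$,
\begin{equation}\label{eq:tweedie}
\partial_t^kG_t^h(\mathcal A)=h^{-k}\,\E[\mathrm{He}_k(Z)\mathbf 1\{Y\in\mathcal A\}],\qquad\text{so that}\quad\|\partial_t^kG_t^h\|\le(\sqrt k/h)^k.
\end{equation}

\paragraph{Step 1: Regularity.} Kolmogorov's inequality on $\R$ states that
\[
\|g^{(k)}\|_\infty\le\tfrac\pi2\,\|g\|_\infty^{1-k/m}\|g^{(m)}\|_\infty^{k/m}\qquad(0\le k\le m).
\]
It extends to measure-valued $g$ by testing against functions bounded by one. Apply it to $g=G^h-G^{h/2}$ with $m=8n$. For $k\le2n$ it gives $\sup_t\|g^{(k)}\|\le13h^{3n}(6\sqrt n/h)^k$. Summing over $h,h/2,h/4,\dots$ shows that $t\mapsto Q_t$ is $2n$ times continuously differentiable, with
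\begin{equation}\label{eq:der}
\|Q_t^{(k)}-\partial_t^kG_t^h\|\le26h^{3n}(6\sqrt n/h)^k,\qquad k\le2n.
\end{equation}
If $Q_t(\mathcal A)=0$, then H\"older's inequality in~\eqref{eq:tweedie} gives $|\partial_t^kG_t^h(\mathcal A)|\le C_kh^{-k}(4h^{4n})^{3/4}$, which tends to zero with $h$. Hence $Q_t^{(k)}\ll Q_t$.

\paragraph{Step 2: Strict positivity for the simulated family.} Fix $t$ and $h$. Let $a_k$ and $g_k$ be the densities of $Q_t^{(k)}$ and $\partial_t^kG_t^h$ with respect to $Q_t+G_t^h$. Integrals in Steps 2 and 3 are against this measure. Let $p$ have degree at most $n$ and $\E p(\sqrt2Z')^2=1$, and put $c_k=\E(p^2)^{(k)}(\sqrt2Z')$. The Hermite expansion shows that differentiation has norm at most $\sqrt n$ on such polynomials in $L^2(\N(0,2))$. By Leibniz's rule, $|c_k|\le(2\sqrt n)^k$. Definition~\ref{def:I} with $v=2/h^2$ gives
\begin{equation}\label{eq:a}
a_0\,\pE_v[p(h\xi)^2]=\sum_{k\le2n}h^ka_kc_k/k!.
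\end{equation}
Every polynomial $P$ satisfies $\sum_k\mathrm{He}_k(z)\,\E P^{(k)}(\sqrt2Z')/k!=\E P(z+Z')$, as one checks on the generating function $e^{w\xi}$. Together with~\eqref{eq:tweedie}, this gives
\begin{equation}\label{eq:g}
\sum_{k\le2n}h^kg_kc_k/k!=g_0(y)\,\E[p(Z+Z')^2\mid Y=y],
\end{equation}
where $Z'$ is independent of $(Z,Y)$. Expanding $p(z+\cdot)$ in Hermite polynomials and using Cauchy--Schwarz and~\eqref{eq:He}, we get
\[
p(x)^2\le\E p(z+Z')^2\sum_{k\le n}\frac{\mathrm{He}_k(x-z)^2}{k!}\le\E p(z+Z')^2\;e^n\Big(4+\frac{(x-z)^2}n\Big)^n.
\]
Averaging over $x\sim\N(0,2)$ shows that $\E p(z+Z')^2\ge1/\omega(z)$, where $\omega(z)=C^n(1+z^2/n)^n$. By Jensen's inequality, \eqref{eq:g} is at least $g_0/\bar\omega$, where $\bar\omega(y)=\E[\omega(Z)\mid Y=y]$.

\paragraph{Step 3: Transfer to the target.} The expressions~\eqref{eq:a} and~\eqref{eq:g} differ by at most
\[
\Delta(y)=\sum_{k\le2n}(2h\sqrt n)^k|a_k-g_k|/k!,
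\]
which does not depend on $p$. By~\eqref{eq:der}, $\int\Delta\le26e^{12n}h^{3n}$. Outside $\mathcal A=\{g_0<\Delta\bar\omega\}$, we therefore have $J_n\le2/h^2$, $Q_t$-almost surely. Since $\E\omega(Z)^3\le C^n$, H\"older's inequality gives
\[
G_t^h(\mathcal A)\le\int g_0^{1/4}(\Delta\bar\omega)^{3/4}\le\Big(\int\Delta\Big)^{3/4}\Big(\int g_0\bar\omega^3\Big)^{1/4}\le C^nh^{9n/4}.
\]
Adding $4h^{4n}$ gives a bound of the same form for $Q_t(\mathcal A)$. Thus $Q_t(J_n>v)\le C^nv^{-9n/8}$ for all $v\ge2$, and
\[
\I_n(t)^n\le2^n+C^n\int_2^\infty nv^{-1-n/8}\,dv\le2^n+8C^n.
\]
This proves (b). Finally, monotonicity of $\delta$ gives $\sup_h\delta(h)^{1/n}/h^2=\sup_\epsilon\epsilon^{1/n}\tau_*^2(\epsilon)$. So~\eqref{eq:two} follows from (b) and from (a) with $T\to\infty$.\qed

\subsection{Proof of Corollary~\ref{cor:iff}}

Let $\mathcal T(L)=\tau_*^2(e^{-L})$, a nondecreasing function. By~\eqref{eq:two},
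\[
\mathcal T(L)\le Ce^{L/n}\I_n,\qquad\I_n\le C\sup_Le^{-L/(2n)}\mathcal T(L).
\]
Part (a) is immediate. Taking $n=\lceil L\rceil$ gives $\mathcal T(L)\le C\I_{\lceil L\rceil}$, and (b) follows because $\sup_Le^{-L/(2n)}(1+L)^\gamma=O(n^\gamma)$.

In (c), the doubling condition gives constants $C',p$ with $\mathcal T(L)\le C'(L/n)^p\I_n$ for large $n$ and all $L\ge n$. For a large enough constant $\Lambda$, the values $L>\Lambda n$ then contribute at most $\I_n/2$ to the right side of the second inequality. Hence $\I_n\le C\mathcal T(\Lambda n)$. Take $n=\lfloor L/\Lambda\rfloor$ and use doubling once more.\qed

\subsection{Proof of Lemma~\ref{lem:curv}}

Let $\Sigma=\sum_{j=2}^{2n}|\ell_j|\rho^j/j!$ and $v=64(n+\Sigma)/\rho^2$. Put $\Psi_j=\ell_jv^{-j/2}$ and $\Psi(w)=\sum_{j=2}^{2n}\Psi_jw^j/j!$. For $u\in[0,1]$, let $\mathcal L_u$ be the linear functional on polynomials with moment generating function $e^{u\Psi(w)+w^2/2}$. Up to degree $2n$, we have $\pE_v[P]=\mathcal L_1[P(\ell_1+\sqrt v\,\xi)]$. So it suffices to show that $\mathcal L_1[p^2]>0$ for nonzero $p$ of degree at most $n$. Differentiating the generating function gives
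\begin{equation}\label{eq:stein}
\mathcal L_u[\xi P]=\mathcal L_u[P']+u\,\mathcal L_u[\Psi'(\partial)P],\qquad\partial_u\mathcal L_u[P]=\mathcal L_u[\Psi(\partial)P].
\end{equation}
Define $\chi(x)=\sum_{j=2}^{2n}|\Psi_j|(2x)^{j-1}/(j-1)!$. The number $\lambda=4\sqrt{n/v}/\rho$ satisfies $\lambda^2=n/(4(n+\Sigma))\le1/4$. So $j\lambda^j\le2\lambda^2$ for $j\ge2$, and
\begin{equation}\label{eq:chi}
\chi(2\sqrt n)=\frac1{4\sqrt n}\sum_{j=2}^{2n}j\lambda^j\frac{|\ell_j|\rho^j}{j!}\le\frac{\lambda^2\Sigma}{2\sqrt n}\le\frac{\sqrt n}8.
\end{equation}

Suppose $\mathcal L_u$ is positive definite in degree $n$ for all $u\in[0,u_0)$. This holds for small $u_0$. For such $u$, let $p_0,\dots,p_n$ be the orthonormal polynomials with positive leading coefficients, and put $\mathsf X_{ik}=\mathcal L_u[\xi p_ip_k]$ and $\mathsf D_{ik}=\mathcal L_u[p_ip_k']$. The matrix $\mathsf X$ is tridiagonal and $\mathsf D$ is strictly upper triangular. Comparing leading coefficients gives $b_k:=\mathsf X_{k-1,k}>0$ and $\mathsf D_{k-1,k}=k/b_k$. By~\eqref{eq:stein} and Leibniz's rule,
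\begin{equation}\label{eq:matrix}
\mathsf X=\mathsf D+\mathsf D^\top+\mathsf E,\qquad\mathsf E=u\sum_{j=1}^{2n-1}\frac{\Psi_{j+1}}{j!}\sum_{i=0}^j\binom ji(\mathsf D^\top)^i\mathsf D^{j-i}.
\end{equation}
We use the norm $|\mathsf M|=\sum_{d\in\mathbb Z}\max_i|\mathsf M_{i,i+d}|$. It is submultiplicative, is invariant under transposition, and dominates the operator norm. It also does not increase when diagonals are deleted.

We have $|\mathsf E|\le\chi(|\mathsf D|)$. The $(k-1,k)$ entry of~\eqref{eq:matrix} gives $b_k\le k/b_k+|\mathsf E|$, so $b_k\le\sqrt n+|\mathsf E|$. The strictly upper triangular part of~\eqref{eq:matrix} then gives
\[
|\mathsf D|\le\sqrt n+2\chi(|\mathsf D|).
\]
By~\eqref{eq:chi}, this excludes $|\mathsf D|=2\sqrt n$. Since $|\mathsf D|$ is continuous in $u$ and equals $\sqrt n$ at $u=0$, it stays below $2\sqrt n$ on $[0,u_0)$. The second identity in~\eqref{eq:stein} now gives
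\[
|\partial_u\mathcal L_u[p^2]|\le\mathcal L_u[p^2]\sum_{j=2}^{2n}|\Psi_j|(4\sqrt n)^j/j!.
\]
By Gr\"onwall's inequality, $\mathcal L_{u_0}$ is positive definite too. Positive definiteness is an open condition, so it persists up to $u=1$.\qed

\section{Proofs of results from Section~\ref{sec:classes}}

Take $n=\lceil L\rceil$ and $T=\lceil8L\rceil$. By Theorem~\ref{thm:main}(a), the error is at most $\epsilon$ once $\tau^2\ge C(\E\I_n(X)^n)^{1/n}$.

\subsection{Proof of Corollary~\ref{cor:loc}}

In every case $q$ is smooth with integrable derivatives. In (a), this is because $|q^{(m)}|\le C_{m,R}(1+(N_m^\psi)^m)q$. So the families are $n$-regular for all $n$, and $J_n$ depends only on $x=y-t$.

(a) Lemma~\ref{lem:curv} with $\rho=1/R$ gives $J_n\le64R^2(n+N_{2n}^\psi)$. Therefore
\[
\I_n\le64R^2\big(n+((2An)!)^{1/(2n)}\big)\le C_AR^2n^{1\vee A}.
\]
For $A=0$, the logistic density satisfies the hypothesis~\cite[Example 1]{LBP}, and Theorem~\ref{thm:analytic}(a) gives sharpness. For $A\ge1$, take $\psi(x)=x^2+x^{2A}\sin^2x+\text{const}$. Cauchy's estimates on discs of radius $2$ give $N_m^\psi(x)\le C_A(1+|x|)^{2A}/R$ for $R\ge1$. Since $q\le C_Ae^{-x^2}$, the hypothesis holds for large $R$. On $[\pi k,\pi k+k^{-A}]$ with $k\ge2$, we have $\psi''\ge k^{2A}$ and $\psi\le C_Ak^2$. Taking $k=\lceil\sqrt n\rceil+1$ and using~\eqref{eq:J1} gives $\I_n\ge c_An^A$. Now apply Corollary~\ref{cor:iff}(c).

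(b) Equation~\eqref{eq:J1} and Lemma~\ref{lem:curv} with $\rho=n^{1/\beta}$ give $x^{\beta-2}\le J_n\le C_\beta(n^{1-2/\beta}+x^{\beta-2})$. The $L^n(q)$ norm of $x^{\beta-2}$ has order $n^{1-2/\beta}$, so Corollary~\ref{cor:iff}(c) applies.

(c) Let $d=1-|x|$. Partial fractions give $|\psi^{(j)}|/j!\le d^{-j-1}$ and $\psi''\ge d^{-3}$. With $\rho=d/2$ we get $d^{-3}\le J_n\le C(nd^{-2}+d^{-3})$. The $L^p(q)$ norm of $1/d$ has order $p$, so $\I_n\asymp n^3$.\qed

\subsection{Proof of Corollary~\ref{cor:link}}

The family is $n$-regular because $f$ is smooth. With $g(w)=f(t+w)-f(t)$, we have
\[
\log(q_{t+w}(y)/q_t(y))=(y-f(t))g(w)-g(w)^2/2.
\]
Put $\bar g=\sum_{j=1}^{2n}|f^{(j)}(t)|\rho^j/j!$. The sum in Lemma~\ref{lem:curv} is at most $|y-f(t)|\bar g+\bar g^2/2$. Hence $\I_n(t)\le C\rho^{-2}(n+\bar g^2)$.

For (a), take $\rho=1/R$ and use $\phi_h\le\sqrt2\,\phi_{\sqrt2h}$. This gives $\E\I_n(X)^n\le(CR^2)^n(n^n+(2An)!)$.

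For (b), we have $\bar g\le C_d(|t|^{d-1}\rho+\rho^d)$. Taking $\rho=n^{1/(2d)}$ gives $\I_n(t)\le C_d(n^{1-1/d}+t^{2d-2})$. Since $X=(\theta+Z)/\tau$,
\[
(\E\I_n(X)^n)^{1/n}\le C_d\big(n^{1-1/d}+((\theta^2+n)/\tau^2)^{d-1}\big).
\]
Under the stated condition, this is a small multiple of $\tau^2$.\qed

\section{Proofs of results from Section~\ref{sec:exact}}\label{sec:pf3}

In this section $h$ is small, and constants may depend on the target and on fixed auxiliary parameters. If a signed kernel satisfies $\int S(y\mid x)\,dy=1$, then the Markov kernel $S_+/\int S_+$ is within $2\int S_-$ of it in norm. For upper bounds it is thus enough to control the bias and the expected negative mass of $S$.

We use two Gaussian integrals. With $\bar h^2=h^2/(1+h^2)$,
\begin{equation}\label{eq:conv}
\int e^{-w^2/2-i\omega w}\phi_h(u-w)\,dw=\frac{\bar h}h\exp\Big(-\frac{\bar h^2\omega^2}2-\frac{u^2/2+i\omega u}{1+h^2}\Big).
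\end{equation}
For $p>1$, the function $e_{k,p}(x)=p^{(k+1)/2}\,\mathrm{He}_k(\sqrt p\,x)\,e^{-(p-1)x^2/2}$ satisfies
\begin{equation}\label{eq:ek}
\E\,e_{k,p}(\theta+Z)=\theta^ke^{-(1-1/p)\theta^2/2}.
\end{equation}
This follows from $\E[\mathrm{He}_k(Z)e^{\lambda Z}]=\lambda^ke^{\lambda^2/2}$. For $p=2$ it is the Bargmann transform of a Hermite function.

\subsection{Proof of the upper bounds on $\delta$ in Theorem~\ref{thm:analytic}}

Fix $0<b<b_1<a$. Let $\zeta=0$ for type (L) and $\zeta=|y|$ for type (G). Uniformly in real $x$ and $y$, the function $F(w)=q_{x+w}(y)/q_x(y)$ satisfies
\begin{equation}\label{eq:F}
|F(w)|\le Ce^{C\zeta+C|w|}\quad(|\Im w|\le b_1),\qquad\log F(w)=\ell_1w+O((1+\zeta)|w|^2)\quad(|w|\le2b_0),
\end{equation}
for some $b_0\in(0,b)$, with $\ell_1$ real and $|\ell_1|\le C(1+\zeta)$. For type (G) this is a direct computation. For type (L), the first bound is assumed, and the second follows from Cauchy's estimates.

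Call $y$ \emph{typical} if $\zeta\le h^{-6/5}$. Our kernels will be nonnegative at typical $y$ and bounded by $Ce^{C\zeta}q_x(y)$ everywhere. Their negative mass is then zero for type (L) and $O(\exp(-h^{-12/5}/4))$ for type (G). This is negligible in both parts of the theorem.

\paragraph{The kernel and its bias.} Let $\Omega=2b/\bar h^2$ and
\[
\Lambda(w)=\frac{\bar h}{2\pi h}\,e^{-w^2/2}\int_{-\Omega}^\Omega e^{\bar h^2\omega^2/2-i\omega w}\,d\omega,\qquad S(y\mid x)=\frac1m\int\Lambda(w)q_{x+w}(y)\,dw,
\]
where $m=\int\Lambda$. The function $\Lambda$ is real, and~\eqref{eq:conv} gives
\[
(\Lambda*\phi_h)(u)=e^{-u^2/(2+2h^2)}\,\frac{\sin(2bu/h^2)}{\pi u}.
\]
In particular $m=1-O(e^{-c/h^4})$. The bias of $S$ at parameter $z$ is
\[
\Delta(z)=q_z(y)-\frac1m\int(\Lambda*\phi_h)(u)\,q_{z+u}(y)\,du,
\]
and this formula is analytic on $|\Im z|\le b$. The integral is the Fourier inversion at $u=0$ of $q_{z+u}(y)e^{-u^2/(2+2h^2)}$, truncated to $|\omega|\le2b/h^2$. By~\eqref{eq:F} and a contour shift, the transform of this function is at most $Ce^{C\zeta}q_{\Re z}(y)e^{-(b_1-|\Im z|)|\omega|}$. Therefore
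\begin{equation}\label{eq:Delta}
|\Delta(z)|\le Ce^{C\zeta}q_{\Re z}(y)\exp\big(-2b(b_1-|\Im z|)/h^2\big).
\end{equation}

\paragraph{Positivity.} Let $\widetilde F$ be the Fourier transform of $F(w)e^{-w^2/2}$, so that $|\widetilde F(\omega)|\le Ce^{C\zeta-b_1|\omega|}$. The two quantities
\[
mS(y\mid x)/q_x(y)\qquad\text{and}\qquad I=\int_{-b_0}^{b_0}F(iz)\phi_h(z)\,dz
\]
have the form $\frac{\bar h}{2\pi h}\int\chi\widetilde F$, with respective multipliers
\[
\chi_1(\omega)=e^{\bar h^2\omega^2/2}\mathbf 1\{|\omega|\le\Omega\},\qquad\chi_2(\omega)=\int_{-b_0}^{b_0}e^{-\omega z}\phi_{\bar h}(z)\,dz.
\]
Both multipliers are at most $e^{b|\omega|}$, and they differ by $O(e^{-c/h^2})$ on $|\omega|\le b_0/(4\bar h^2)$. Hence $|S|\le Ce^{C\zeta}q_x$ and $mS/q_x=I+O(e^{C\zeta-c/h^2})$.

Up to normalization, $I$ is the integral of $F(w)e^{w^2/(2h^2)}$ along a vertical segment. For typical $y$, move the segment to $\Re w=-h^2\ell_1=O(h^{4/5})$. This costs $O(e^{-c/h^2})$. At $w=-h^2\ell_1+ihz$, \eqref{eq:F} shows that the integrand is
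\[
\exp\big(-h^2\ell_1^2/2-z^2/2+O(h^{2/5}(1+z^2))\big).
\]
Since $h^2\ell_1^2=O(h^{-2/5})$, we get $I=(1+o(1))e^{-h^2\ell_1^2/2}$ uniformly. It follows that
\begin{equation}\label{eq:margin}
S(y\mid x)\ge e^{-1/h}q_x(y)\qquad\text{for all $x$ and all typical }y.
\end{equation}
Integrating~\eqref{eq:Delta} over $y$ now gives $\delta(h)\le Ce^{-2b^2/h^2}$. Let $b\uparrow a$.

\paragraph{Correction for small parameter sets.} Let $K=\lfloor\kappa b^2/(2h^2)\rfloor$, and let $\beta_k(y)$ be the Taylor coefficients of $\Delta(z)e^{z^2/(4h^2)}$ at $0$. They integrate to zero in $y$. So
\[
S'(y\mid x)=S(y\mid x)+\sum_{k\le K}\beta_k(y)\,h^ke_{k,2}(x/h)
\]
has unit mass. By~\eqref{eq:ek}, its bias is $\Delta(z)-e^{-z^2/(4h^2)}\sum_{k\le K}\beta_kz^k$, which vanishes to order $K+1$ at $0$.

Put $\rho_k=h\sqrt{2k}\le\sqrt\kappa\,b$. For $1\le k\le K$ we claim that
\[
|e^{z^2/(4h^2)}z^{-k}|\le e^{k/2}\rho_k^{-k}\qquad\text{on the boundary of }\{|z|\le\rho_k,\ |\Im z|\le b\}.
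\]
This is clear on the circular part. On the horizontal parts, the left side decreases with $|\Re z|$, because $|z|\le\rho_k$ there. At $z=\pm ib$ the claim reads $\lambda\log\lambda\le\lambda+1$ with $\lambda=\rho_k^2/b^2\in[1,\kappa]$, which is true.

By~\eqref{eq:Delta}, $|\Delta|\le\varepsilon(y):=Ce^{C\zeta-c/h^2}q_0(y)$ on these regions. On their boundaries $|z|\ge\rho_k/2$. Cauchy's formula therefore gives $|\beta_k|\le2\varepsilon e^{k/2}\rho_k^{-k}$, with the convention $0^0=1$. Applying the two bounds in~\eqref{eq:He}, and then $q_0\le Ce^{C\zeta+C|x|}q_x$, we obtain
\[
|S'-S|\le CK^2\varepsilon\min\{1,(4e)^{K/2}e^{-x^2/(4h^2)}\}\le Ce^{C\zeta-c/h^2}q_x(y).
\]
By~\eqref{eq:margin}, $S'\ge0$ at typical $y$. Finally, $|z|^ke^{k/2}\rho_k^{-k}\le e^{|z|^2/(4h^2)}$, so the bias of $S'$ is at most $e^{C\zeta+C/h^2}q_0(y)$ on $|z|\le b$. By the Schwarz lemma, its norm on $[-r,r]$ is at most $e^{C/h^2}(r/b)^{K+1}$. Let $b\uparrow a$.\qed

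\subsection{Proof of the lower bounds on $\delta$ in Theorem~\ref{thm:analytic}}

We first choose a statistic $\varphi$, bounded by some $M\ge1$, whose mean is essentially a function $u(t)$ with simple poles at $\pm ia'$. For type (L), fix $a'>a$ and let
\[
\varphi(y)=\frac12\int\frac{e^{-a'|\omega|-i\omega y}}{\hat q(\omega)}\,d\omega.
\]
This is real and bounded, and its mean under $Q_t$ is $u(t)=a'/(a'^2+t^2)$. For type (G), let $a'=a$ and $u=f$, and let $\varphi$ clip $y$ to $[-M,M]$ with $M=h^{-2}$. Its mean is $u(t)+O(e^{-c/h^4})$.

Take any kernel, and let $\delta$ be its worst-case error. The mean $g(t)$ of $\varphi$ under its output is the convolution of $\phi_h$ with a function bounded by $M$. So $g$ is entire and $|g(z)|\le Me^{(\Im z)^2/(2h^2)}$. On the parameter set, $|u-g|\le\delta'$, where $\delta'=2M\delta$ for type (L) and $\delta'=2M\delta+O(e^{-c/h^4})$ for type (G).

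\paragraph{Part (a).} By~\eqref{eq:conv}, $|\int g(t)e^{-t^2/2-i\omega t}dt|\le\sqrt{2\pi}Me^{-\bar h^2\omega^2/2}$. Shifting the contour past the pole gives $|\int u(t)e^{-t^2/2-i\omega t}dt|\ge ce^{-a'\omega}$ for large $\omega$. Choose $\omega=2(1+\eta)a'/\bar h^2$ with $\eta>0$. Then the first quantity is negligible next to the second, so $\delta'\ge ce^{-a'\omega}$. Let $\eta\downarrow0$ and $a'\downarrow a$.

\paragraph{Part (b).} Fix $\lambda\in(\kappa,4)$, and take an integer $k=\lambda a'^2/(2h^2)+O(1)$. Let $\beta$ be the $k$th Taylor coefficient of $V(z)=(u-g)(z)e^{z^2/(4h^2)}$.

On the circle $|z|=\rho_k=h\sqrt{2k}$ we have $|V|\le CMe^{k/2}$. The residues of $V(z)z^{-k-1}$ at $\pm ia'$ are complex conjugates, and increasing $k$ by one rotates them through a right angle. So we may choose $k$ such that their sum has modulus at least $ce^{-a'^2/(4h^2)}a'^{-k}$. The residue theorem gives
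\[
|\beta|\ge ce^{-a'^2/(4h^2)}a'^{-k}-CMe^{k/2}\rho_k^{-k}\ge e^{-C/h^2}.
\]
Here the second term is exponentially smaller than the first because $\lambda\log\lambda>\lambda+1$.

On the other hand, $|V|\le e^{C/h^2}$ on $|z|\le a'/2$. So the Taylor polynomial of $V$ of degree $2k$ is at most $e^{C/h^2}(\delta'+r^{2k})$ in modulus on $[-r,r]$. By Bernstein's inequality, a polynomial of degree $N$ bounded by one on $[-r,r]$ is bounded by $(1+\sqrt2)^N$ on $|z|\le r$. Hence $|\beta|\le e^{C/h^2}(\delta'r^{-k}+r^k)$. For small $r$, the two bounds on $\beta$ give $\delta'\ge e^{-C/h^2}r^k$. Let $\lambda\downarrow\kappa$ and $a'\downarrow a$.\qed

\subsection{Proof of Theorem~\ref{thm:laplace}}

Let $\alpha=\pi(1-1/\sqrt3)$. The Fourier series of the Bernoulli polynomials give
\[
\sum_{k\ge1}\frac{\cos k\alpha}{k^2}=\frac{(\pi-\alpha)^2}4-\frac{\pi^2}{12}=0,\qquad\Gamma:=\frac2\pi\sum_{k\ge1}\frac{\sin k\alpha}{k^3}=\frac{\alpha(\pi-\alpha)(2\pi-\alpha)}{6\pi}=\frac{\pi^2}{9\sqrt3}.
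\]
We use the square wave
\[
\Pi(x)=\mathbf 1\{\cos x>\cos\alpha\}-\frac\alpha\pi=\frac2\pi\sum_{k\ge1}\frac{\sin k\alpha}k\cos kx,
\]
whose series converges boundedly almost everywhere. Fix $\eta\in(0,1)$ and let $\Omega_\pm^2=2(1\pm\eta)\log(1/h)/h^2$. It suffices to show that
\[
(\Gamma-o(1))\,\Omega_+^{-2}\le\delta(h)\le(\Gamma+o(1))\,\Omega_-^{-2}.
\]

\paragraph{Lower bound.} Write $\Omega=\Omega_+$. Take a kernel with error $\delta$ and output $Y$, and draw $t\sim\N(0,1)$. Given $(X,Y)$, the variable $t$ is normal with variance $\bar h^2$. So the density $g$ of $Y-t$ is a mixture of normals of variance $\bar h^2$, and $\dtv(g,q)\le\delta$.

Let $\lambda=h\log(1/h)$ and $w(x)=e^{-x^2/(2\lambda^2)}$. The function $w(x)\Pi(\Omega x)$ takes values in an interval of length one. Hence
\[
\delta\ge\frac2\pi\sum_{k\ge1}\frac{\sin k\alpha}k\,\Re\big[\widehat{wq}(k\Omega)-\widehat{wg}(k\Omega)\big].
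\]
Since $\hat q(\omega)=(1+\omega^2)^{-1}$ and $\lambda\Omega\ge\log(1/h)$, we have $\widehat{wq}(\omega)=\E\hat q(\omega+Z/\lambda)=(1+o(1))\omega^{-2}$ uniformly over $\omega\ge\Omega$. These terms contribute $(\Gamma+o(1))\Omega^{-2}$.

The function $wg$ is a positive mixture of normal densities of variance $v=(\bar h^{-2}+\lambda^{-2})^{-1}\sim h^2$, with total mass at most $C\lambda+\delta$. So $|\widehat{wg}(\omega)|\le(C\lambda+\delta)e^{-v\omega^2/2}$. These terms contribute at most $h^{2+\eta+o(1)}+o(\delta)$, which proves the lower bound.

\paragraph{Upper bound.} Write $\Omega=\Omega_-$ and define
\[
E(x)=(\cos x-\cos\alpha)\int_0^\infty\frac u{\pi(u^2+x^2)}\,\frac{u\,du}{\cosh u-\cos\alpha}.
\]
This function is even, continuous, bounded and integrable. The Poisson kernel in the integrand has transform $e^{-u|\omega|}$. Hence $\hat E(\omega)=\int_0^\infty ue^{-u|\omega|}du=\omega^{-2}$ for $|\omega|\ge1$, and
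\[
\hat E(0)=\int_0^\infty u\,\frac{e^{-u}-\cos\alpha}{\cosh u-\cos\alpha}\,du=-2\sum_{k\ge1}\cos k\alpha\int_0^\infty ue^{-ku}\,du=0.
\]
Since $E$ has the sign of $\cos x-\cos\alpha$, it follows that $\frac12\|E\|_1=\int E\,\Pi=\Gamma$.

Put $E_\Omega(x)=E(\Omega x)/\Omega$ and $b(x)=-|x|/2-E_\Omega(x)$. The distribution $b''$ has transform $(\omega/\Omega)^2\hat E(\omega/\Omega)-1$, which is bounded and vanishes for $|\omega|\ge\Omega$. Thus $b$ is even and entire, with $|b''(z)|\le C\Omega e^{\Omega|\Im z|}$ and $|b(0)|\le C$. Now write
\[
q(x)-e^{-x^2/2}E_\Omega(x)=g_1(x)+g_2(x),\qquad g_1=q+\tfrac12|x|e^{-x^2/2},\qquad g_2=b\,e^{-x^2/2}.
\]
The function $g_1$ is $C^2$, with $|g_1''|\le Cq$ and with an integrable weak third derivative. Define
\[
m(x)=g_1(x)-\tfrac12h^2g_1''(x)+\E g_2(x+ihZ).
\]
Taylor's theorem for $g_1$ and the mean value property for $g_2$ give $\|m*\phi_h-g_1-g_2\|_1=O(h^3)$. Next, $|g_2''(x+iy)|\le C\Omega(1+|x|+|y|)^4e^{(y^2-x^2)/2+\Omega|y|}$. So
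\[
|\E g_2(x+ihZ)-g_2(x)|\le h^{1+o(1)}e^{h^2\Omega^2/2}e^{-x^2/3}=h^{\eta+o(1)}e^{-x^2/3}.
\]
Together with $\|E_\Omega\|_\infty\to0$, this shows that $m=(1+o(1))q$ uniformly. In particular $m\ge0$.

By dominated convergence, $\|(1-e^{-x^2/2})E_\Omega\|_1=o(\Omega^{-2})$. Therefore $\|m*\phi_h-q+E_\Omega\|_1=o(\Omega^{-2})$ and $\int m=1+o(\Omega^{-2})$. The kernel that adds to $X$ independent noise of density $m/\int m$ has error $(\Gamma+o(1))\Omega^{-2}$.\qed

\subsection{Proof of Theorem~\ref{thm:square}}

We return to the original units. The source is $\N(\theta,1)$, and the target has density $q_\theta(y)=\phi(y-\mu\theta^2)$ with $\mu=\tau^{-2}$. Fix $\eta\in(0,1)$.

\paragraph{Lower bounds.} Let $G_\theta$ be the output law of a kernel with error $\delta$. Since $\phi(x)^2=e^{B^2}\phi(x-B)\phi(x+B)$, Cauchy--Schwarz gives $G_0(\mathcal A)^2\le e^{B^2}G_B(\mathcal A)G_{-B}(\mathcal A)$ for every event $\mathcal A$. Take $\mathcal A=\{y<-(1+\eta)/(2\mu)\}$. On this set $q_{\pm B}\le e^{-(1+\eta)B^2/2}q_0$. It follows that
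\[
(1+e^{B^2/2})\,\delta\ge(1-e^{-\eta B^2/2})\,\mathbb P\big(Z>(1+\eta)\tau^2/2\big).
\]
Hence $\tau_*^4(\epsilon,B)\ge(8-o(1))L$. The case $B=1$ also gives $\tau_*^4\gtrsim L$ for all $B\ge1$ and $\epsilon\le c$.

For $B\ge1$, the sources at $B$ and $B-1$ are at total variation distance less than $0.39$, while the target means differ by at least $\mu B$. This forces $\tau_*^2\gtrsim B$ when $\epsilon\le1/4$. With Corollary~\ref{cor:link}(b), this proves the second assertion.

\paragraph{A signed kernel.} Now fix $B$ and let $\mu\to0$. Put $\Lambda=\eta^2/(10\mu)$ and $y_0=(1-\eta)/(2\mu)$, and call $y$ typical if $|y|\le y_0$. Define $S_0(y\mid x)=\E q_{x+iZ}(y)$. The function $q_w(y)$ decays rapidly along vertical lines, so for every real $u$,
\begin{equation}\label{eq:S0}
S_0(y\mid x)\phi(x)=\frac1{2\pi}\int q_{u+iz}(y)\,e^{(u+iz)^2/2-x(u+iz)}\,dz.
\end{equation}
From now on set $u=\Lambda/4$. Using~\eqref{eq:S0} with $\pm u$ gives $|S_0(y\mid x)|\phi(x)\le M(y)e^{-u|x|}$, where
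\[
M(y)=q_0(y)+\int\phi\big(y-\mu(u^2-z^2)\big)\,e^{2\mu^2u^2z^2+(u^2-z^2)/2}\,dz.
\]
This function satisfies
\begin{equation}\label{eq:M}
\int M\le Ce^{u^2},\qquad M(y)\le Ce^{u^2}q_0(y)\text{ for typical }y,\qquad\int_{|y|>y_0}M\le Ce^{u^2-y_0^2/2}.
\end{equation}
To see the last two bounds, write $m=\mu(u^2-z^2)$. Use $\phi(y-m)\le\phi(y)e^{y_0|m|}$ for typical $y$, and $\mathbb P(|m+Z|>y_0)\le2e^{y_0|m|-y_0^2/2}$. In both cases $y_0|m|\le(1-\eta)(u^2+z^2)/2$, and $4\mu^2u^2\le\eta/2$.

Let $S_1=S_0$ for $|x|\le\Lambda$, and $S_1=q_0$ otherwise. By Fubini's theorem, $S_1$ has unit mass. Fourier inversion in~\eqref{eq:S0} shows that $\int S_0(y\mid x)\phi(x-\theta)\,dx=q_\theta(y)$ for $|\Re\theta|<u$. So the bias $\Delta(\theta)$ of $S_1$ comes only from $|x|>\Lambda$, and
\[
|\Delta(\theta)|\le M(y)e^{-\Lambda^2/6}\qquad\text{for complex }|\theta|\le\Lambda/20.
\]

\paragraph{Positivity.} Let $y$ be typical and $|x|\le\Lambda$. Put $\Phi(w)=\mu yw^2-\mu^2w^4/2+(w-x)^2/2$. For real $|w|\le2\Lambda/\eta$ we have $\eta/2\le\Phi''\le2$. So $\Phi$ has a real critical point $w_0$ with $|w_0|\le2|x|/\eta$, and $\Phi(w_0)\ge\eta w_0^2/4-xw_0\ge-x^2/\eta$. Taking the line of integration in~\eqref{eq:S0} through $w_0$ gives
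\[
\frac{S_0(y\mid x)}{q_0(y)}=\frac{e^{\Phi(w_0)}}{\sqrt{2\pi}}\int\exp\Big(-\tfrac12\Phi''(w_0)z^2+2i\mu^2w_0z^3-\tfrac12\mu^2z^4\Big)dz.
\]
The cubic and quartic coefficients tend to zero uniformly. Hence $S_1(y\mid x)\ge\frac12e^{-x^2/\eta}q_0(y)$ for all $x$ and all typical $y$.

\paragraph{Correction.} Let $p=1+4/\eta$ and $K=\lfloor c_1\Lambda^2\rfloor$, where $c_1\le1/400$ is a small constant. Let $\beta_k(y)$ be the Taylor coefficients of $\Delta(\theta)e^{(1-1/p)\theta^2/2}$, and set
\[
S(y\mid x)=S_1(y\mid x)+\sum_{k\le K}\beta_k(y)\,e_{k,p}(x).
\]
This kernel has unit mass. Cauchy's estimate on $|\theta|=\sqrt K$ gives $|\beta_k|\le Me^{K/2-\Lambda^2/6}K^{-k/2}$. By~\eqref{eq:He}, $|e_{k,p}(x)|\le C^KK^{k/2}e^{-x^2/\eta}$, where $C$ depends only on $\eta$. For small $c_1$ we therefore have
\[
|S-S_1|\le M(y)\,e^{-\Lambda^2/8}e^{-x^2/\eta}.
\]
Since $u^2=\Lambda^2/16$, the second bound in~\eqref{eq:M} shows that $S\ge0$ at typical $y$. Also $\E|S(y\mid\theta+Z)|\le CM(y)$ for $|\theta|\le B$. By the third bound in~\eqref{eq:M}, the expected negative mass is at most $Ce^{u^2-y_0^2/2}$.

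By~\eqref{eq:ek}, the bias of $S$ vanishes to order $K+1$ at $0$, and it is at most $M(y)$ on $|\theta|\le\sqrt K$. By the Schwarz lemma, its norm on $[-B,B]$ is at most $Ce^{u^2}(B/\sqrt K)^{K+1}\le e^{-c\tau^4\log\tau}$. Altogether the error is at most
\[
C\exp\Big(-\Big(\frac{(1-\eta)^2}8-\frac{\eta^4}{1600}\Big)\tau^4\Big).
\]
Letting $\eta\downarrow0$ gives $\tau_*^4(\epsilon,B)\le(8+o(1))L$.\qed

\begin{thebibliography}{99}
\small
\bibitem{CV} E.~Carneiro and J.~D. Vaaler. Some extremal functions in Fourier analysis, III. \emph{Constructive Approximation} 31, 2010. arXiv:0809.4053.
\bibitem{Efr} B.~Efron. Tweedie's formula and selection bias. \emph{Journal of the American Statistical Association} 106, 2011.
\bibitem{KRV} W.~Kruijer, J.~Rousseau and A.~van der Vaart. Adaptive Bayesian density estimation with location-scale mixtures. \emph{Electronic Journal of Statistics} 4, 2010.
\bibitem{Lin} B.~G. Lindsay. Moment matrices: applications in mixtures. \emph{Annals of Statistics} 17, 1989.
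\bibitem{LS} F.~Littmann and M.~Spanier. Extremal signatures. arXiv:1609.03987, 2016.
\bibitem{LBP0} M.~Lou, G.~Bresler and A.~Pananjady. Computationally efficient reductions between some statistical models. \emph{IEEE Transactions on Information Theory} 71(9):7097--7133, 2025.
\bibitem{LBP} M.~Lou, G.~Bresler and A.~Pananjady. Efficient reductions from a Gaussian source with applications to statistical-computational tradeoffs. arXiv:2510.07250, 2025.
\bibitem{Scr} C.~Scricciolo. Adaptive Bayesian density estimation using Pitman--Yor or normalized inverse-Gaussian process kernel mixtures. arXiv:1210.8094, 2012.
\bibitem{Tor} E.~N. Torgersen. Comparison of translation experiments. \emph{Annals of Mathematical Statistics} 43(5):1383--1399, 1972.
\bibitem{Wid} D.~V. Widder. Necessary and sufficient conditions for the representation of a function by a Weierstrass transform. \emph{Transactions of the American Mathematical Society} 71:430--439, 1951.
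\end{thebibliography}

\end{document}
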